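\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TOTO}{\mathsf{TOTO}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\lev}{lev}

\title{First-order theories of permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Albert, Bouvel and F\'eray attached to every permutation class $\C$ a first-order theory $\TOTO(\C)$ in the language of two linear orders. We prove that this theory is undecidable whenever $\C$ has unbounded tree-width. For finitely based classes, this is the exact boundary of decidability. More generally, every hereditary class of ordered graphs, or of ordered binary structures, with a decidable first-order theory has bounded clique-width. The sentences involved use neither set quantifiers nor additional predicates.

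We also solve a problem left open by the same authors: for every $k$, we characterize the classes in which the existence of a cycle of size $k$ is expressible.
\end{abstract}

{\it Keywords}: permutation classes, first-order logic, decidability, clique-width, ordered graphs, cycles.

\section{Introduction}

A permutation can be viewed as a finite set with two linear orders, $<_P$ for positions and $<_V$ for values. Albert, Bouvel and F\'eray \cite{ABF} showed that the resulting first-order logic, $\TOTO$, expresses the generalized patterns of the literature, simplicity, and sortability by iterated sorting operators. Many questions about a permutation class $\C$ therefore take the same form: does a given sentence hold in all members of $\C$? One example is whether two lists of mesh patterns define the same subset of $\C$. We say that $\TOTO(\C)$ is \emph{decidable} if an algorithm answers all such questions. Our main goal is to find out when this happens.

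A sufficient condition is known. The \emph{tree-width} of a permutation is that of the graph joining points which are consecutive in either order. A finitely based class of bounded tree-width has a decidable theory, even in monadic second-order logic (MSO) \cite{CE}. See \cite{Br,JO} for applications of MSO to permutations.

In the other direction, Seese \cite{Se} conjectured that a class of graphs with a decidable MSO theory has bounded clique-width. Courcelle and Oum \cite{CO} proved this for MSO with a parity predicate, which covers ordered graphs. Other cases are treated in \cite{Co,DS}. Such arguments use set quantifiers twice: to select a grid inside a graph, and to follow long paths in it. First-order logic has no such quantifiers. We show that for hereditary ordered classes they are not needed.

\begin{theorem}\label{thm:main}
Let $\C$ be a hereditary class of finite ordered binary structures of unbounded clique-width. Then the first-order theory of $\C$ is undecidable. The same holds for every class of finite structures containing $\C$.

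In particular, $\TOTO(\C)$ is undecidable for every permutation class $\C$ of unbounded tree-width.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\C$ be a permutation class which is finitely based, or more generally definable in MSO. The following are equivalent.
\begin{enumerate}
\item $\TOTO(\C)$ is decidable.
\item The MSO theory of $\C$ is decidable.
\item $\C$ has bounded tree-width.
\end{enumerate}
The same holds, with clique-width, for MSO-definable hereditary classes of ordered binary structures.
\end{corollary}

With the results on tree-width in \cite{JOP}, it follows that $\TOTO(\Av(\pi))$ is decidable exactly for $\pi\in\{1,12,21,132,213,231,312\}$. Likewise, a monotone grid class has a decidable theory exactly when its cell graph is a forest. For hereditary ordered classes, twin-width is known to govern first-order model checking \cite{TW4}. Our theorem shows that clique-width governs first-order validity.

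Heredity cannot be dropped. Order $[n]^2$ lexicographically in the two possible ways. The permutations so obtained have unbounded tree-width, but their theory reduces to that of finite linear orders and is decidable.
\medskip

The proof has two stages. In the first, we allow elements to be coloured. We find long \emph{corridors} crossed by many disjoint paths, and run a counter machine along them. The sentence never follows a path. It only checks that a flow is conserved. The corridors relax the long path property of Jel\'inek, Opler and Pek\'arek \cite{JOP}. Our way of finding them is close to an argument of Duron, M\"ahlmann and Toru\'nczyk \cite{DMT}, who also spread a well-linked set over a sequence of separators of low rank.

The second stage, which is the heart of the paper, removes the colours. The only operation available in a hereditary class is deletion, and deletion may destroy the corridor. We show that a structure of very large width can be thinned out so that its width stays large, while long runs of twins appear within first-order reach of every element (Theorem~\ref{thm:thin}). The lengths of these runs then store the colours.
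\medskip

Our second result concerns expressibility. The classes in which a formula expresses that $k$ given points form a cycle are characterized in \cite{ABF}. The same problem for a sentence expressing the \emph{existence} of a $k$-cycle is solved there for $k=1$ and left open otherwise, with the observation that the two problems differ for $k=2$. We show that this is the only exception. Below, $\I$ and $\D$ are the classes of increasing and decreasing permutations, and brackets denote inflation.

\begin{theorem}\label{thm:cycles}
Let $\C$ be a permutation class.
\begin{enumerate}
\item For $k\ne2$, the existence of a $k$-cycle is expressible in $\TOTO(\C)$ if and only if it is expressible in $\TOTO(\C)$ that $k$ given points form a cycle.
\item The existence of a $2$-cycle is expressible in $\TOTO(\C)$ if and only if $\C$ contains none of the following eight families:
\begin{gather*}
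\I\ominus\I,\qquad \I\ominus\D,\qquad \D\ominus\I,\qquad \{12\ominus\dots\ominus12\},\\
312[\D,1,\D],\qquad 312[\D,\D,1],\qquad 231[\D,1,\D],\qquad 231[1,\D,\D].
\end{gather*}
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} uses the order throughout, and leaves the following question open.

\begin{question}
Let $\C$ be a class of unordered graphs defined by finitely many forbidden induced subgraphs. If its first-order theory is decidable, must $\C$ have bounded clique-width?
\end{question}

Section~\ref{sec:ranks} sets up the framework. Sections~\ref{sec:links} to~\ref{sec:machines} carry out the first stage of the proof, and Section~\ref{sec:colours} the second. Section~\ref{sec:cycles} proves Theorem~\ref{thm:cycles} and can be read independently.

\section{Ordered structures and their ranks}\label{sec:ranks}

\subsection{Definitions}

Fix a finite signature of unary and binary relation symbols, including $<$. A \emph{structure} is a finite structure on this signature in which $<$ is a linear order. Its domain is written $V$. For permutations, $<$ is $<_P$. A class is \emph{hereditary} if it is closed under induced substructures. An \emph{interval} is a set of elements consecutive for $<$, and the \emph{hull} of a set is the least interval containing it. An \emph{$n$-colouring} is a map $V\to[n]$, viewed as $n$ additional unary predicates.

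Number the isomorphism types of two-element structures from $1$ to $s$, and fix a prime $f>2s$. We attach to each structure a skew-symmetric matrix $M$ over $\mathbb F_f$: for $u<v$, the entry $M(u,v)$ is the number of the type of $\{u,v\}$. In particular, $M(u,v)$ tells whether $u<v$, $u=v$ or $u>v$. We write $\rk(X,Y)$ for the rank of the submatrix $X\times Y$. The \emph{row of $u$ on $Y$} is $(M(u,y))_{y\in Y}$. We use the following facts constantly.
\begin{itemize}
\item[(R1)] The function $\rk$ is symmetric, and it is monotone and subadditive in each argument. A matrix of rank $r$ has at most $f^r$ distinct rows and at most $f^r$ distinct columns.
\item[(R2)] If $\rk(X,V\setminus X)\le w$, then $X$ is a union of at most $f^w$ intervals. Indeed, elements of different maximal intervals of $X$ have different rows on $V\setminus X$.
\item[(R3)] If $I,J$ are intervals with $\rk(I,J)\ge4r$, there are disjoint intervals $I',I''\subseteq I$ and disjoint intervals $J',J''\subseteq J$ with $\rk(I',J')\ge r$ and $\rk(I'',J'')\ge r$.
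\end{itemize}
To see (R3), cut $I$ into two intervals, each of rank at least $2r$ with $J$. Let $J'$ be the shortest initial segment of $J$ with which one of them has rank $r$. The other has rank at least $r$ with $J\setminus J'$.

Consider a subcubic tree with leaf set $V$. Each edge splits $V$ into sets $X$ and $V\setminus X$, and the width of the tree is the largest value of $\rk(X,V\setminus X)$. The \emph{rank-width} of the structure is the least width of such a tree. A class has bounded rank-width if and only if it has bounded clique-width \cite{OS,KR}, and we only work with the former.

For permutations, (R2) holds for both orders. Conversely, a set which is a union of $j$ intervals in each order has at most $j^2$ distinct rows on its complement. Bounded rank-width thus means that there are trees whose cuts consist of boundedly many intervals in both orders. By Ahal and Rabinovich \cite{AR}, this is equivalent to bounded tree-width.

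\subsection{Three known theorems}

The first holds for symmetric submodular functions in general, and we apply it to $X\mapsto\rk(X,V\setminus X)$.

\begin{theorem}[{\cite[Theorem 5.2]{OS}}]\label{thm:OS}
A structure of rank-width greater than $N$ has a set $W$ of $N$ elements such that $\rk(U,V\setminus U)\ge\min(|W\cap U|,|W\setminus U|)$ for all $U\subseteq V$.
\end{theorem}

A \emph{$t$-grid} consists of pairwise disjoint intervals $I_1,\dots,I_t$ and pairwise disjoint intervals $J_1,\dots,J_t$. Its \emph{zones} are the products $I_a\times J_b$. In a graph with ordered vertices, a grid is \emph{full} if each zone contains a pair of adjacent vertices.

\begin{theorem}[Marcus and Tardos \cite{MT}]\label{thm:MT}
Ordered graphs with no full $t$-grid have average degree bounded in terms of $t$.
\end{theorem}

\begin{theorem}[\cite{TW4}]\label{thm:TW}
Let $\C$ be a hereditary class of structures. Either a first-order interpretation produces all finite graphs from members of $\C$, or there is $\kappa$ such that
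\begin{equation}\label{GR}
\text{every $\kappa$-grid in a member of $\C$ has a zone of rank less than $\kappa$.}\tag{G}
\end{equation}
\end{theorem}

Condition \eqref{GR} is called bounded grid rank in \cite{TW4}. It is phrased there with numbers of distinct rows and columns, which bound the rank.

In the first case of Theorem~\ref{thm:TW}, Theorem~\ref{thm:main} follows from Trakhtenbrot's theorem. \emph{From now until the end of Section~\ref{sec:colours}, we therefore fix a hereditary class $\C$ satisfying \eqref{GR}, with $\kappa\ge3$.} Unless stated otherwise, structures belong to $\C$. Constants and formulas may depend on $\C$.

\section{A definable sparse graph}\label{sec:links}

Structures of bounded twin-width are known to have sparse descriptions \cite{TWP}. We need a sparse graph which is definable in the structure itself and detects every zone of large rank.

\begin{definition}
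A pair $(u,v)$ is a \emph{link} if there are disjoint intervals $I',I''$ and disjoint intervals $J',J''$ such that:
\begin{itemize}
\item $u$ is the end of $I''$ farther from $I'$, and $v$ is the end of $J''$ farther from $J'$;
\item $\rk(I',J')\ge\kappa$ and $\rk(I'',J'')\ge\kappa$, while the rank between the hulls of $I'\cup I''$ and $J'\cup J''$ is at most $4\kappa$;
\item in the matrix $I''\times J''$, neither row $u$ nor column $v$ is repeated.
\end{itemize}
The graph $\Gamma$ on $V$ joins two distinct elements if they form a link or are consecutive.
\end{definition}

The definition is symmetric in $u$ and $v$. It is first-order, since comparing a rank with a constant only involves minors of bounded size. Two disjoint sets are \emph{adjacent} if an edge of $\Gamma$ joins them.

\begin{lemma}\label{lem:link}
Disjoint intervals $I,J$ with $\rk(I,J)\ge4\kappa$ are adjacent.
\end{lemma}

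\begin{proof}
Shrink $I$ until the rank is $4\kappa$, and apply (R3). As long as the far row or the far column of $I''\times J''$ is repeated, remove it. This preserves the rank of $I''\times J''$, and ends at a link.
\end{proof}

\begin{lemma}\label{lem:sparse}
There is a constant $\tau$ such that $\Gamma$ has no full $\tau$-grid.
\end{lemma}

\begin{proof}
Suppose there are arbitrarily large full grids. After discarding about half of the intervals, the row intervals lie on one side of the column intervals, with an element in between. Each zone then contains a link.

Group the intervals into $\kappa$ consecutive groups in each direction. By \eqref{GR}, a large subgrid lies in a product of intervals $I\times J$ of rank less than $\kappa$. By (R1) and the bipartite Ramsey theorem, for $t$ as large as we wish we find links $(u_{ij},v_{ij})\in I\times J$, $0\le i,j\le t$, such that:
\begin{itemize}
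\item $u_{ab}<u_{ij}$ whenever $a<i$, and $v_{ab}<v_{ij}$ whenever $b<j$;
\item all $u_{ij}$ have the same row on $J$, and all $v_{ij}$ have the same column on $I$;
\item the witnessing intervals have the same orientation for all links.
\end{itemize}
The rest of the argument is invariant under reversing the order of the rows or of the columns of $M$. So assume $I'_{ij}<I''_{ij}$ and $J'_{ij}<J''_{ij}$.

Let $i,j\ge1$. If $I''_{ij}\subseteq I$, then $v_{00}\notin J''_{ij}$, because column $v_{ij}$ is not repeated. Then $J''_{ij}\subseteq J$, contradicting $\rk(I,J)<\kappa$. Hence $I''_{ij}$ starts before $I$, and symmetrically $J''_{ij}$ starts before $J$. It follows that
\begin{equation}\label{eq:differ}
\text{for $a<i$, the rows of $u_{ab}$ and $u_{ij}$ differ on $J''_{ij}\setminus J$.}
\end{equation}

From now on, indices lie in $[t]$. Call a first index $a<i$ \emph{bad for $(i,j)$} if $J'_{ab}<J'_{ij}$ fails for some $b$. In that case $J''_{ab}\setminus J$ lies in the hull of $J'_{ij}\cup J''_{ij}$. Choose one such $b$ for each bad $a$. The corresponding elements $u_{ab}$ lie in $I''_{ij}$, and by \eqref{eq:differ} they have pairwise distinct rows on this hull. So at most $f^{4\kappa}$ first indices are bad for $(i,j)$. Symmetrically, call a second index $b<j$ bad if $I'_{ab}<I'_{ij}$ fails for some $a$. The same bound holds.

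Choose $\kappa$-subsets $A,B$ of $[t]$ independently and uniformly. The expected number of cases where a first index in $A$, or a second index in $B$, is bad for a pair in $A\times B$ is at most $2f^{4\kappa}t^2(\kappa/t)^3$. For large $t$, some choice has no such case. Then the hulls of $\bigcup_{i\in A}I'_{ij}$ for $j\in B$, and the hulls of $\bigcup_{j\in B}J'_{ij}$ for $i\in A$, form a $\kappa$-grid. Each of its zones contains some $I'_{ij}\times J'_{ij}$, contradicting \eqref{GR}.
\end{proof}

A \emph{division} is a partition of $V$ into intervals, called its \emph{parts}. A \emph{labelling} of a division assigns a label to each part and to each ordered pair of adjacent parts. The next lemma uses a standard colouring argument for sparse graphs (see \cite{NO}).

\begin{lemma}\label{lem:labels}
For every finite set of labels, one can compute $n$ and first-order formulas which define any labelling of any division from the division and a suitable $n$-colouring of its parts.
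\end{lemma}

\begin{proof}
The adjacency graph of the parts has no full $\tau$-grid, and neither do its subgraphs. By Theorem~\ref{thm:MT}, it has an orientation with out-degrees at most a constant $d$. Add an arc $A\to C$ for each path $A\to B\to C$. The new out-degrees are at most $d+d^2$, so the new graph has a proper colouring $\chi$ with $2(d+d^2)+1$ colours.

In the original orientation, an in-neighbour and an out-neighbour of a part never have the same colour. Let each part record its own colour and the colours of its out-neighbours. This makes the orientation definable. Let it also record its label, and the labels of the pairs it forms with its at most $d$ out-neighbours, listed in increasing order.
\end{proof}

\section{Bundles, bands and corridors}\label{sec:corridors}

\subsection{Two consequences of bounded grid rank}

\begin{lemma}\label{lem:diag}
Let $I_1,\dots,I_n\subseteq X$ be pairwise disjoint intervals, and likewise $J_1,\dots,J_n\subseteq Y$. If $\rk(I_i,J_i)\ge\kappa$ for all $i$ and $\rk(X,Y)\le r$, then $n\le\kappa2^{f^r}$.
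\end{lemma}

\begin{proof}
The matrix $X\times Y$ has at most $f^r$ distinct columns. If $n$ is larger than stated, the same set of columns occurs in $\kappa$ of the intervals $J_i$. For two such indices, $\rk(I_i,J_j)=\rk(I_i,J_i)\ge\kappa$. This contradicts \eqref{GR}.
\end{proof}

\begin{lemma}\label{lem:spread}
For every $n$ there is $n'$ with the following property. Let $I_1,\dots,I_{n'}$ be pairwise disjoint intervals, and $J$ an interval with $\rk(I_i,J)\ge8\kappa^2$ for all $i$. Then, for $n$ of the indices, there are pairwise disjoint intervals $J_i\subseteq J$ with $\rk(I_i,J_i)\ge4\kappa$.
\end{lemma}

\begin{proof}
For each $i$, cut $J$ greedily into $2\kappa$ intervals of rank at least $4\kappa$ with $I_i$. If $2\kappa n$ of all these intervals are pairwise disjoint, they come from at least $n$ indices and we are done.

Otherwise, a set of fewer than $2\kappa n$ points meets them all. For large $n'$, there are then points $z_1<\dots<z_{2\kappa}$ and $\kappa$ indices $i$ whose $j$-th interval contains $z_j$ for every $j$. The points $z_2,z_4,\dots$ separate their odd-numbered intervals. This gives $\kappa$ disjoint intervals, each of rank at least $4\kappa$ with all these $I_i$, contradicting \eqref{GR}.
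\end{proof}

\subsection{From bundles to bands}

\begin{definition}
A \emph{bundle with $\ell$ lines and $h$ strands} consists of a tree on $[\ell]$ and pairwise disjoint intervals $J_1,\dots,J_\ell$, the \emph{lines}. Each $J_a$ is partitioned into nonempty intervals $J_{a,1},\dots,J_{a,h}$, numbered in increasing or decreasing order. We require that $\rk(J_{a,i},J_{b,i})\ge4\kappa$ for every edge $ab$ of the tree and every $i$. The \emph{strands} are the sets $S_i=\bigcup_aJ_{a,i}$.
\end{definition}

Deleting the first or last strand, merging consecutive strands, or restricting to a subtree gives again a bundle. A \emph{path bundle} is one whose tree is a path.

We say that $\C$ has \emph{bundles bounded by $p$}, where $p\ge2$, if no member has a bundle with $p$ lines and $p$ strands. If there is no such $p$, then $\C$ has path bundles with arbitrarily many lines and strands. Indeed, in a bundle with at least $\kappa$ strands, the tree has degrees less than $\kappa$: otherwise $\kappa$ parts of one line and $\kappa$ neighbouring lines contradict \eqref{GR}. Large trees of bounded degree contain long paths.

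If bundles are bounded by $p$, we put $q=8\kappa^2p^2$. We then call a bundle a \emph{band} if
\[
\rk\bigl(S_i\cup\dots\cup S_j,\ V\setminus(S_{i-1}\cup\dots\cup S_{j+1})\bigr)<q
\qquad\text{for all }1<i\le j<h.
\]

\begin{proposition}\label{prop:band}
Assume that bundles are bounded by $p$. For every $h$ there is $\mu(h)$ with the following property. Let an interval $J$ be partitioned into $\mu(h)$ nonempty intervals, called pieces. Then there is a band with fewer than $p$ lines and with $h$ strands, whose first line is contained in $J$, and each of whose strands contains a piece.
\end{proposition}

\begin{proof}
We prove the following by downward induction on $\ell\le p$. From a bundle with $\ell$ lines and sufficiently many strands, one obtains a band with fewer than $p$ lines and with $h$ strands, whose first line lies in the old first line, and each of whose strands contains an old strand. The case $\ell=p$ is vacuous, and the case $\ell=1$ is the proposition.

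Let $\ell<p$, and write $S(i,j]=S_{i+1}\cup\dots\cup S_j$. Call $i<j<j'<i'$ \emph{tight} if $\rk(S(j,j'],V\setminus S(i,i'])<q$. By Ramsey's theorem, there is a long sequence $i_0<\dots<i_n$ in which all quadruples are tight or none is. Pass to the bundle with strands $S(i_{t-1},i_t]$. In the first case it is a band, and we keep its first $h$ strands.

In the second case, each strand but the first and last has rank at least $q$ with the complement of this bundle. Each strand, and this complement, consists of at most $p$ intervals. So there are a line $J_a$ and an interval $J^*$ disjoint from all lines such that $\rk(J_{a,i},J^*)\ge8\kappa^2$ for at least $(n-2)/p^2$ indices $i$.

By Lemma~\ref{lem:spread}, many of these indices have pairwise disjoint intervals $J^*_i\subseteq J^*$ with $\rk(J_{a,i},J^*_i)\ge4\kappa$. By the Erd\H{o}s--Szekeres theorem, we may assume that these are arranged monotonically. Merge strands so that each has exactly one selected index, and enlarge the $J_i^*$ to a partition of $J^*$. Attaching $J^*$ to $J_a$ gives a bundle with $\ell+1$ lines. Its number of strands tends to infinity with $n$, so the induction hypothesis applies.
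\end{proof}

\subsection{From bands to corridors}

\begin{definition}
A \emph{$p$-corridor of length $h$} is a sequence of disjoint sets $S_1,\dots,S_h$, called \emph{levels}, with the following properties.
\begin{itemize}
\item Each level is a disjoint union of at most $p$ intervals, whose adjacency graph is connected. One of them is its \emph{root}.
\item The roots of consecutive levels are adjacent.
\item There are $h$ vertex-disjoint paths of $\Gamma$ from $S_1$ to $S_h$, each edge of which lies within a level or joins consecutive levels.
\end{itemize}
\end{definition}

An initial segment of a corridor is again a corridor. Every interval is connected in $\Gamma$. So, by Lemma~\ref{lem:link}, the lines of a path bundle with $h$ lines and $h$ strands form a $1$-corridor of length $h$, with one path in each strand. When bundles are bounded, the strands of a band serve as levels instead.

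\begin{proposition}\label{prop:corridor}
Assume that bundles are bounded by $p$. For every $h$, each structure of sufficiently large rank-width has a $p$-corridor of length $h$.
\end{proposition}

\begin{proof}
Let $N$ be large, and take a set $W$ of size $N\mu(2h+1)$ as in Theorem~\ref{thm:OS}. Cut $V$ into pieces containing $N$ elements of $W$ each. Proposition~\ref{prop:band} gives a band with strands $S_{-h},\dots,S_h$, each containing a piece. Let $\Gamma'$ be the subgraph of $\Gamma$ on their union, keeping the edges within a strand or between consecutive strands.

We claim that $\Gamma'$ has $2h$ disjoint paths from $S_0$ to $S_{-h}\cup S_h$. Otherwise, by Menger's theorem, a set $Z$ of fewer than $2h$ vertices meets all such paths. Let $U$ be the set of vertices reachable from $S_0\setminus Z$ in $\Gamma'-Z$. It avoids $S_{-h}$ and $S_h$, so the choice of $W$ gives $\rk(U,V\setminus U)\ge N-2h$.

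Removing $Z$ cuts the intervals $J_{a,i}$ into at most $e=p(2h+1)+2h$ segments, each contained in $U$ or disjoint from it. Consider a segment $A\subseteq U\cap S_i$. It has rank less than $q$ with the complement of $S_{i-1}\cup S_i\cup S_{i+1}$. By Lemma~\ref{lem:link}, it has rank less than $4\kappa$ with each segment of these three strands lying outside $U$. Therefore
\[
\rk(U,V\setminus U)\le e(q+4\kappa e+2h).
\]
This is a contradiction for large $N$, and proves the claim.

Say $h$ of the paths end in $S_h$. After their last visit to $S_0$, they cross $S_1,\dots,S_h$. These strands, with roots $J_{1,i}$, form the required corridor.
\end{proof}

\section{Computing along a corridor}\label{sec:machines}

A \emph{program} is a finite directed graph with an initial and a final node. Each node carries an instruction $\inc_j$, $\dec_j$ or $\zero_j$, with $j\in\{1,2,3\}$. We require every walk from the initial to the final node to end with $\zero_1,\zero_2,\zero_3$. Such a walk is \emph{valid} if each occurrence of $\zero_j$ is preceded by equally many occurrences of $\inc_j$ and of $\dec_j$.

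The existence of a valid walk is undecidable, by reduction from the halting problem for two-counter machines \cite{Mi}. Our counters may become negative, so we simulate the decrement of a positive counter $j\in\{1,2\}$ by
\[
\dec_j\ (\dec_j\,\inc_3)^*\ \zero_j\ (\dec_3\,\inc_j)^*\ \zero_3 .
\]
With counter $3$ at zero, this can be executed exactly when counter $j$ is positive, and its net effect is one decrement. When the machine halts, loops empty the counters before the final tests.

\begin{proposition}\label{prop:machine}
From $p$ and a program $\Pi$, one can compute $n$ and a first-order sentence $\psi$ on $n$-coloured structures with the following properties.
\begin{enumerate}
\item If $\psi$ has a finite model, coming from $\C$ or not, then $\Pi$ has a valid walk.
\item If $\Pi$ has a valid walk with $h$ nodes, then every member of $\C$ with a $p$-corridor of length $h$ has a colouring satisfying $\psi$.
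\end{enumerate}
\end{proposition}

\begin{proof}
We first use auxiliary data: a partial assignment of nodes of $\Pi$ to elements, a partial function $\lev$ on $V$, and partial injections $\nu,F_1,F_2,F_3$ of $V$. A \emph{$j$-source} has an image but no preimage under $F_j$, and a \emph{$j$-sink} has a preimage but no image. The following conditions are first-order.
\begin{itemize}
\item The map $\nu$ relates elements that carry nodes, and follows arcs of $\Pi$. Some element carries the initial node and has no preimage. Every element that carries a node and has no image carries the final node.
\item If $F_j(x)=y$, then $\lev(x)$ and $\lev(y)$ are defined. They are equal, or one is the image of the other under $\nu$.
\item If $e$ carries a node, the number of $j$-sources in $\lev^{-1}(e)$ is one when its instruction is $\inc_j$, and zero otherwise. The same holds for $j$-sinks and $\dec_j$.
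\item If the instruction of $e$ is $\zero_j$, no arc of $F_j$ meets $\lev^{-1}(e)$.
\end{itemize}

Suppose they hold in a finite structure. Following $\nu$ from the initial element gives a finite chain $e_1,\dots,e_h$, which spells a walk to the final node. If $e_t$ has instruction $\zero_j$, no arc of $F_j$ enters or leaves $\lev^{-1}\{e_1,\dots,e_{t-1}\}$. This set therefore has as many $j$-sources as $j$-sinks. So the walk is valid.

Conversely, take a valid walk with $h$ nodes and a corridor $S_1,\dots,S_h$. Let $e_t$ be the first element of the root of $S_t$, and give it the $t$-th node. Set $\nu(e_t)=e_{t+1}$ for $t<h$, and $\lev=e_t$ on $S_t$. By validity, the occurrences of $\inc_j$ can be paired with those of $\dec_j$ so that no $\zero_j$ separates a pair. Give each pair its own path of the corridor. For a pair at times $t<t'$, this path has a subpath from $S_t$ to $S_{t'}$ inside $S_t\cup\dots\cup S_{t'}$. Orient it from the increment to the decrement, and put it in $F_j$. All conditions hold.

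These data can be defined from a colouring by Lemma~\ref{lem:labels}. The $F_j$ are a labelling of the division into singletons. For the rest, take a division which has the intervals of the levels among its parts, and mark the first element of each part. Label the roots by their nodes, label the pairs of consecutive roots, and label the parent relation of a spanning tree in each level. Then $\lev$ is obtained by following fewer than $p$ parent pointers. The defining formulas depend only on $\C$, $p$ and $\Pi$. Let $\psi$ state that they define data of the required kind which satisfy the four conditions.
\end{proof}

\section{Doing without colours}\label{sec:colours}

\subsection{Results of this section}

Two consecutive elements are \emph{twins} if they have the same row on all other elements. A \emph{run} is a maximal interval in which any two consecutive elements are twins. The elements of a subinterval of a run have the same row outside that subinterval. All pairs $u<v$ in a run have the same entry.

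Deleting the last element $z$ of a run $R$ with $|R|\ge3$ leaves the partition into runs otherwise unchanged. Indeed, let $x<y$ be the ends of $R\setminus\{z\}$. Twins remain twins. A consecutive pair distinguished by $z$ is also distinguished by $y$. Finally, if $w$ distinguishes $z$ from its successor $z'$, then $y$ is distinguished from $z'$ by $w$ when $w\notin R$, and by $x$ when $w\in R$.

Given $c\ge1$, call a run \emph{long} if it has more than $c$ elements. The \emph{core} of a structure is obtained by keeping only the first $c+1$ elements of each long run. These elements are the \emph{anchors} of the core.

Let $E$ be a subset of a structure $H$. Its \emph{gaps} are the maximal intervals disjoint from $E$. Together with the singletons of $E$, they form the \emph{division of $E$}. We obtain $E^+$ from $E$ by adding, for each gap $A$,
\begin{itemize}
\item the first element of $A$, and
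\item for each part $B$ adjacent to $A$, the first element of $A$ with a neighbour in $B$.
\end{itemize}
Here $\Gamma$ is computed in $H$. Put $E_0=E$ and $E_{i+1}=E_i^+$. We say that $E$ \emph{spans $H$ in $t$ steps} if $E$ is nonempty and $E_t$ is all of $H$.

\begin{lemma}\label{lem:decode}
From $c,t,n$, one can compute $L$, a formula selecting a substructure, and formulas colouring it, with the following property. Suppose that all long runs of $G$ have at least $L$ elements, and that the anchors span its core $H$ in $t$ steps. Then every $n$-colouring of $H$ is produced by these formulas from some substructure of $G$.
\end{lemma}

\begin{proof}
A colouring of $E^+$ can be read off a labelling of the division of $E$. By Lemma~\ref{lem:labels}, it is definable from a colouring of the parts. This in turn is definable from a colouring of $E$, where each element stores its own colour and those of the gaps next to it. Repeating $t$ times, every $n$-colouring of $H$ is definable from an $n'$-colouring of the anchors, for a computable $n'$.

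Let $L=c+(n')^{c+1}$. Shorten each long run of $G$ to a length between $c+1$ and $L$ which encodes the colours of its $c+1$ anchors. Runs are definable and are preserved by this operation. So $H$, its anchors and their colours are definable in the result.
\end{proof}

\begin{theorem}\label{thm:thin}
Assume that $\C$ has unbounded rank-width. There are constants $p,c,t$ such that, for all $h$ and $L$, some $G^*\in\C$ has the following properties.
\begin{enumerate}
\item Every long run of $G^*$ has at least $L$ elements.
\item The core $H$ of $G^*$ has a $p$-corridor of length $h$.
\item The anchors span $H$ in $t$ steps.
\end{enumerate}
\end{theorem}

It is essential that $c$ and $t$ do not depend on $L$. In the proof, we assume $h\ge2$ and $L>c$. We construct in $G^*$ sets of $L$ consecutive twins, called \emph{marks}.

\subsection{The case of unbounded bundles}

We take $p=1$, $c=16\kappa$ and $t=8\kappa$. Start with a path bundle with $h$ lines, numbered along the path, and very many strands. Choose a nonsingular $4\kappa\times4\kappa$ submatrix in each $J_{a,i}\times J_{a+1,i}$. List the rows and columns chosen in strand $i$ as a tuple $(x_i^\alpha)_\alpha$, indexed in the same way for all $i$. By Ramsey's theorem, after discarding strands, $M(x_i^\alpha,x_j^\beta)$ depends only on $(\alpha,\beta)$ for $i<j$.

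Keep the whole tuple for $h$ widely spaced strands. Call these elements \emph{main}, and call the main elements of one $J_{a,i}$ a \emph{slot}. A slot has at most $8\kappa$ elements. Before, between and after the $h$ strands, take disjoint batches of $L$ consecutive strands, one batch for each line. From the batch for line $a$, keep only the elements $x_i^\alpha$ for one fixed coordinate $\alpha$ lying in that line. Let $G^*$ consist of all the elements kept.

The elements of a batch have the same row on the rest of $G^*$, and all their increasing pairs have the same entry. Since entries determine the order, they are consecutive and form a mark. Each slot lies between two marks.

A run contains at most one row and one column of each chosen submatrix, as these are nonsingular. So it contains no whole slot, and has at most $16\kappa$ main elements. Every long run therefore contains a mark, which gives the first property. The gaps of the anchors lie inside slots, which gives the third. Finally, the main elements can be moved into $H$ within their runs, preserving their order. This changes no entry of the matrix. So $H$ has a path bundle with $h$ lines and $h$ strands, which gives the second property.

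\subsection{The case of bounded bundles}

Assume that bundles are bounded by $p$. With $\tau$, $q$ and $\mu$ as before, we define in turn
\begin{gather*}
b=\max(p,\tau^p),\qquad r=q+b+4\kappa b(b+1),\qquad \beta=p\bigl(2b+\kappa2^{f^r}\bigr),\\
h_0=(\beta+1)(2p+2),\qquad m=b\,(\mu(h_0)+2),\\
c_1=m2^mf^{2r},\qquad c_2=f^{r+c_1},\qquad c=c_1+m(c_2+1),\qquad t=p\tau+c.
\end{gather*}
All of these depend only on $\C$.

\subsubsection{The construction}

Choose $K$ large in terms of $L$, and then $G\in\C$ of very large rank-width. Divide its domain $V$ into intervals of sizes in $[K,2K)$, called \emph{blocks}. Let $P\subseteq V$ be minimal under inclusion such that
\begin{equation}\label{eq:P}
\min\bigl(r,\rk(Y\cap P,Z\cap P)\bigr)=\min\bigl(r,\rk(Y,Z)\bigr)
\end{equation}
for all disjoint unions of blocks $Y,Z$.

\begin{lemma}\label{lem:few}
Let $Y$ be a union of at most $m$ blocks and let $U\subseteq P\cap Y$. If $\rk(U,P\setminus Y)<r$, then $|U|\le c_1$.
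\end{lemma}

\begin{proof}
For each $u\in U$, deleting $u$ from $P$ violates \eqref{eq:P} for some pair $Y_u\ni u$, $Z_u$. The matrix $(Y_u\cap P)\times(Z_u\cap P)$ thus has rank at most $r$, and its row $u$ is not repeated.

Classify the elements $u$ by their block, their row on $P\setminus Y$, and the set $Z_u\cap Y$. There are at most $mf^r2^m$ classes. Two elements $u,u'$ of a class both lie in $Y_u$, so they differ on $Z_u\cap P$, and hence on $Z_u\cap Y\cap P$. This last set is common to the class. The class therefore gives pairwise distinct rows in a single matrix of rank at most $r$, and has at most $f^r$ elements.
\end{proof}

In each block, choose one element for each row on $P$ that occurs there, stopping if $c_2+1$ elements have been chosen. Let $P'$ consist of $P$ and the chosen elements. It meets every block. Call a block $A$ \emph{quiet} if
\begin{itemize}
\item its elements have at most $c_2$ distinct rows on $P$, and
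\item $\rk(A,V\setminus Y_A)<r$ for some union $Y_A\supseteq A$ of at most $m$ blocks.
\end{itemize}

We now choose a mark $T_A$ in each quiet block $A$. An element of $P$ is identified by the zero in its row on $P$, so $|A\cap P'|\le c_2$. The elements of $A$ have at most $f^rc_2f^{m(c_2+1)}$ distinct rows on $(V\setminus Y_A)\cup P'$. Start with a largest set $T_A\subseteq A\setminus P'$ on which this row is constant. Next, shrink these sets so that the matrix $T_A\times T_B$ is constant for all distinct quiet blocks $A,B$.
\begin{itemize}
\item If $B\not\subseteq Y_A$ and $A\not\subseteq Y_B$, it is already constant.
\item If $B\subseteq Y_A$ and $A\not\subseteq Y_B$, its columns are equal. It suffices to shrink $T_A$ by a factor $f$, and this happens fewer than $m$ times for each $A$.
\item The pairs with $B\subseteq Y_A$ and $A\subseteq Y_B$ form a graph with degrees less than $m$. It is a union of $2m$ matchings, which we treat by $2m$ rounds of the bipartite Ramsey theorem.
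\end{itemize}
Finally, Ramsey's theorem makes all increasing pairs in $T_A$ have the same entry. If $K$ is large enough in terms of $L$, independently of $G$, we can finish with $|T_A|=L$.

Let $G^*$ be the substructure on $P'\cup\bigcup_AT_A$, and $H$ its core. Each $T_A$ is a mark of $G^*$. The \emph{trace} of a block is its intersection with $G^*$.

\begin{lemma}\label{lem:key}
Let $X_0\subseteq X_1\subseteq X_2\subseteq G^*$ satisfy $\rk(X_j,G^*\setminus X_{j+1})<r$ for $j=0,1$. Suppose that $X_0$ meets no mark and that $X_2$ meets at most $m$ blocks. Then $|X_0|\le c$, and $X_0$ contains no trace.
\end{lemma}

\begin{proof}
Let $Y$ be the union of the blocks meeting $X_2$. Lemma~\ref{lem:few} gives $|X_1\cap P|\le c_1$. Hence $|X_0|\le c_1+m(c_2+1)=c$.

Suppose that $X_0$ contains the trace of $A$. Then $\rk(A\cap P,P\setminus Y)<r$, so $\rk(A,V\setminus Y)<r$ by \eqref{eq:P}. Moreover, $\rk(X_0,P)<r+c_1$, so the trace has at most $c_2$ distinct rows on $P$. By the choice of $P'$, the same is true of $A$. Thus $A$ is quiet, and $X_0$ contains the mark $T_A$, a contradiction.
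\end{proof}

\subsubsection{The first two properties}

Let $R$ be a run of $G^*$ which contains no mark, and hence meets none. Each subinterval of $R$ has rank at most $1$ with its complement. Applying Lemma~\ref{lem:key} with $X_0=X_1=X_2$ equal to a trace shows that $R$ contains no trace. So $R$ meets at most two blocks, and the same lemma applied to $R$ gives $|R|\le c$. This proves the first property.
\medskip

For the second, by Proposition~\ref{prop:corridor}, it suffices to bound the rank-width of $G$ in terms of $K$ and the rank-width of $H$. Suppose that the latter is at most $w\ge1$. Adding a twin next to its partner in a tree does not increase the width beyond $w$. So $G^*$ also has a tree of width at most $w$.

Restrict this tree to one element of each trace, and replace each remaining leaf by a binary tree on its block. We obtain a tree for $G$. A cut with one side inside a block has rank less than $2K$. Any other cut $(Y,Z)$ consists of unions of blocks, and comes from a cut of the old tree. By (R2), $Y$ and $Z$ are unions of at most $f^w$ intervals each, and the old cut splits at most $2f^w$ traces. Consequently
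\begin{equation}\label{eq:cut}
\rk(Y\cap P,Z\cap P)\le w+4Kf^w.
\end{equation}

Suppose that an interval of $Y$ and an interval of $Z$ have rank at least $4^j(\kappa+8K)$. Iterating (R3) gives $2^j$ zones of rank at least $\kappa+8K$, with pairwise disjoint row intervals and pairwise disjoint column intervals. Trimmed to whole blocks, these zones still have rank at least $\kappa$. By \eqref{eq:P}, so do their restrictions to $P$. Lemma~\ref{lem:diag}, applied in the substructure on $P$, and \eqref{eq:cut} now bound $j$. Thus $\rk(Y,Z)$ is bounded in terms of $w$ and $K$, as required.

\subsubsection{The third property}

A \emph{nest} is a sequence $X_0\subseteq\dots\subseteq X_p$ of subsets of $H$ without anchors, each a union of at most $b$ intervals, such that $\rk(X_j,H\setminus X_{j+1})<r$ for $j<p$. These intervals are also intervals of $G^*$. The ranks are the same in $G^*$, since each deleted element has the same column on $X_j$ as an anchor. A nest is \emph{large} if $|X_0|>c$ or $X_0$ contains a trace.

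\begin{lemma}\label{lem:nonest}
There is no large nest.
\end{lemma}

\begin{proof}
Take a large nest with $|X_p|$ minimal. By Lemma~\ref{lem:key}, $X_2$ meets more than $m$ blocks. One of its intervals therefore contains $\mu(h_0)$ consecutive traces. Apply Proposition~\ref{prop:band} in $H$, with these traces as pieces. We get a band with $h_0$ strands, each containing a trace, whose first line lies in $X_2$.

We claim that all but $\beta$ strands lie in $X_p$. Let $aa'$ be an edge of the tree, with $a$ and $a'$ at distances $j$ and $j+1\le p-2$ from the first line. Consider the indices $i$ with $J_{a,i}\subseteq X_{j+2}$ and $J_{a',i}\not\subseteq X_{j+3}$. For at most $2b$ of them, $J_{a',i}$ meets $X_{j+3}$. By Lemma~\ref{lem:diag}, there are at most $\kappa2^{f^r}$ others. Summing over the edges proves the claim.

Hence $X_p$ contains $2p+2$ consecutive strands. Call the first $2p+1$ of them $S_{-p},\dots,S_p$, and put $X'_j=S_{-j}\cup\dots\cup S_j$. Since $p\le b$ and $q\le r$, this is a nest. It is large, and $X'_p\subsetneq X_p$. This contradicts minimality.
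\end{proof}

Let $E$ be the set of anchors. It is nonempty, since otherwise $X_0=\dots=X_p=H$ would be a large nest.

\begin{lemma}\label{lem:gaps}
A gap of $E_{i+\tau}$, together with its neighbours in $\Gamma$, meets at most $\tau$ parts of the division of $E_i$.
\end{lemma}

\begin{proof}
Let $A_0\supseteq\dots\supseteq A_\tau$ be the gaps of $E_i,\dots,E_{i+\tau}$ containing the given gap. Let $B\ne A_0$ be a part of the division of $E_i$ containing a neighbour $y$ of some $z\in A_\tau$.

For $j<\tau$, let $B_j\subseteq B$ be the part containing $y$ in the division of $E_{i+j}$. The first element of $A_j$ with a neighbour in $B_j$ is at most $z$ and belongs to $E_{i+j+1}$. So it precedes $A_{j+1}$. Thus $B$ is adjacent to each of the $\tau$ disjoint intervals $\{x\in A_j:x<A_{j+1}\}$. By Lemma~\ref{lem:sparse}, there are fewer than $\tau$ such parts $B$.
\end{proof}

Suppose that $E_t\ne H$. Each step removes the first element of every gap, so $E_{p\tau}$ has a gap $X_0$ with more than $c$ elements. For $j<p$, let $X_{j+1}$ be the union of the gaps of $E_{(p-j-1)\tau}$ which contain an element of $X_j$ or a neighbour of one.

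By Lemma~\ref{lem:gaps} and induction, $X_j$ and its neighbours meet at most $\tau^{j+1}\le b$ parts of that division. These parts are the gaps forming $X_{j+1}$ and at most $b$ singletons. The rest of $H$ consists of at most $b+1$ intervals, none adjacent to $X_j$. By Lemma~\ref{lem:link},
\[
\rk(X_j,H\setminus X_{j+1})\le b+4\kappa b(b+1)<r.
\]
We have built a large nest, contradicting Lemma~\ref{lem:nonest}. This completes the proof of Theorem~\ref{thm:thin}.

\subsection{Undecidability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As explained after Theorem~\ref{thm:TW}, we may assume \eqref{GR}. Fix $p,c,t$ as in Theorem~\ref{thm:thin}. Given a program $\Pi$, compute $n$ and $\psi$ by Proposition~\ref{prop:machine}, and then $L$ and the formulas of Lemma~\ref{lem:decode}. Substituting these formulas in $\psi$ gives a sentence $\phi$ in the original signature.

If $\Pi$ has no valid walk, then $\phi$ has no finite model. If it has a valid walk with $h$ nodes, take $G^*$ from Theorem~\ref{thm:thin}. Some colouring of its core satisfies $\psi$. Hence some substructure of $G^*$ satisfies $\phi$, and this substructure belongs to $\C$. So, in any class of finite structures containing $\C$, the sentence $\neg\phi$ is valid exactly when $\Pi$ has no valid walk.
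\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Clearly 2 implies 1, and 1 implies 3 by Theorem~\ref{thm:main}. For each $w$, the MSO theory of the structures of clique-width at most $w$ is decidable \cite{CE}. If $\theta$ defines $\C$, applying this to the sentences $\theta\to\phi$ shows that 3 implies 2.
\end{proof}

\section{Expressing the existence of a cycle}\label{sec:cycles}

In this section $\C$ is any permutation class. We write $\iota_a$ and $\delta_a$ for the increasing and decreasing permutations of size $a$.

\subsection{Ambiguous families}

We use the following results of \cite[Sections 4.2 and 5.2]{ABF}.
\begin{itemize}
\item[(F1)] Inflate some points of a fixed permutation by monotone blocks of fixed directions. The truth value of a given sentence is constant once all blocks are large enough. Blocks of the form $\delta_a[12,\dots,12]$ are also allowed.
\item[(F2)] The points of a $k$-cycle $\pi\in\mathfrak S_k$ cut its diagram into $(k+1)^2$ cells. Choose distinct $i_1,\dots,i_r\in[k+1]$ with $r\ge2$, and put $i_{r+1}=i_1$. Put a monotone block of fixed direction and arbitrary size in each cell $(i_j,i_{j+1})$. Call the resulting family a \emph{$k$-obstruction}. A formula of $\TOTO(\C)$ recognizes $k$-cycles if and only if $\C$ contains no $k$-obstruction.
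\item[(F3)] A formula recognizes $2$-cycles in every class avoiding some $\delta_N$ and some $\iota_m\ominus\iota_m$.
\end{itemize}

Call a family as in (F1) \emph{$k$-ambiguous} if, with all blocks arbitrarily large, it has members both with and without a $k$-cycle. In a class containing such a family, the existence of a $k$-cycle is not expressible. Inversion and reverse-complement preserve cycle-types, and hence ambiguity.

\begin{lemma}\label{lem:amb}
The families $\I\ominus\I$, $\I\ominus\D$ and $\D\ominus\I$ are $k$-ambiguous for $k\ge2$. The families $231[\D,\D,\D]$ and $312[\D,\D,\D]$ are $k$-ambiguous for $k\ge3$.
\end{lemma}

\begin{proof}
All cycles of $\iota_a\ominus\iota_b$ have size $(a+b)/\gcd(a,b)$. Compare $a=(k-1)b$ with $a,b$ coprime.

In $\iota_{(k-1)b}\ominus\delta_b$, every orbit meets $[b]$, and $x\in[b]$ first returns to $[b]$ after $k$ steps, at $b+1-x$. So there is a $k$-cycle exactly when $b$ is odd.

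All cycles of $231[\delta_a,\delta_b,\delta_{a+b}]$ have size $2(a+b)/\gcd(a,b)$, since it exchanges the two halves and its square rotates the first half by $b$. This gives members without a $k$-cycle, and members with one when $k\ge4$ is even. For $k=2j+1$, take $231[\delta_a,\delta_b,\delta_a]$ with $a=jb$ and $b$ odd. A point $x\le a-b$ returns to $[a]$ in two steps, at $x+b$. A point $x\in(a-b,a]$ returns in three steps, at $a+1-x$. Hence $(b+1)/2$ lies on a cycle of size $2(j-1)+3=k$.

The two remaining families are inverses of these.
\end{proof}

\subsection{Cycles of size at least three}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}, part 1]
The case $k=1$ is in \cite{ABF}, and a formula always gives a sentence. By (F2), it remains to show for $k\ge3$ that a class containing a $k$-obstruction contains a $k$-ambiguous family.

The $r$ blocks of the obstruction are arranged as a cyclic permutation of size $r$. Each of its points is in an inversion, so Lemma~\ref{lem:amb} applies if some block is increasing. If $r\ge3$, this permutation is not an involution, hence not layered. It then contains $231$ or $312$, and the lemma applies again.

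We are left with two decreasing blocks. There is then a nonempty interval $B\subseteq[k]$ such that the obstruction consists of the following permutations $\pi_{a,b}$. Insert into $\pi$ a block $\delta_a$ just before the positions $B$ and just above the values $B$. Insert $\delta_b$ just after the positions $B$ and just below the values $B$.

The first point of $\delta_a$ and the last point of $\delta_b$ form a $2$-cycle, whose removal gives $\pi_{a-1,b-1}$. So the existence of a $k$-cycle depends only on $a-b$. Since $\pi_{0,0}=\pi$ is a $k$-cycle, we are done unless $\pi_{1,0}$ has a $k$-cycle too.

In that case $\pi_{1,0}$, which has size $k+1$, has a fixed point. This is not the inserted point, as $B$ is nonempty. So it is a point of $\pi$ whose position and value are both before $B$, both in $B$, or both after $B$. Deleting it gives a family $\alpha_{a,b}$ of the same form, with $|\alpha|=k-1$. Now $\alpha_{1,0}$ is a $k$-cycle, while $\alpha_{0,0}$ is too small to contain one. This family is $k$-ambiguous.
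\end{proof}

\subsection{Transpositions}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}, part 2]
All eight families are $2$-ambiguous. Three are covered by Lemma~\ref{lem:amb}. The permutation $312[\delta_a,1,\delta_b]$ is cyclic if $a=b$, and exchanges $a$ and $b+2$ if $a\ge b+3$. Its symmetries give three more families. Finally, a class containing all $12\ominus\dots\ominus12$ contains $\delta_a[12,\dots,12]\ominus\delta_b$. This has only $4$-cycles if $b=2a$, and has a $2$-cycle if $b=2a+2$.

Conversely, suppose that $\C$ contains none of the families. Choose $m$ such that $\C$ avoids their members with monotone blocks of size $m$, as well as the skew sum of $m$ copies of $12$. We claim that, for large $N$, every $\sigma\in\C$ containing $\delta_{2N+1}$ has a $2$-cycle. This suffices: the required sentence says that $\sigma$ contains $\delta_{2N+1}$, or that the formula of (F3) holds for some pair.

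Of the $2N+1$ points, $N$ lie strictly on the same side of the diagonal. So there is $x$ such that the sets $\{i\le x:\sigma(i)>x\}$ and $\{i>x:\sigma(i)\le x\}$, which have equal sizes, have at least $N$ elements. The points of the first lie north-west of those of the second. Each set contains $\iota_m$ or $\delta_m$, so neither contains $\iota_m$. Each therefore contains a decreasing sequence of length $R+m+1$, where $R$ tends to infinity with $N$.

Join these two sequences. Let $u$ and $v$ be the $(m+1)$-th points from the two ends, and call the rectangle between them the \emph{box}. Let $\Delta$ be a longest decreasing sequence from $u$ to $v$. Let $\Delta^+$ be its extension by the $m$ points at each end. For a point $z\notin\Delta^+$, let $i(z)$ and $j(z)$ count the points of $\Delta^+$ to its left and above it. The four forbidden inflations of $231$ and $312$ show that
\begin{equation}\label{eq:near}
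|i(z)-j(z)|<m\quad\text{if a coordinate of $z$ lies between those of $u$ and $v$.}
\end{equation}

Call the points of the box outside $\Delta$ \emph{stray}. We bound their number in terms of $m$. By maximality, a stray point has $i\ne j$, so it forms a $12$ with the point of $\Delta^+$ of index $\max(i,j)$. Stray points whose values of $i$ differ by at least $2m$ give a skew sum of such patterns. Hence only boundedly many pairs $(i,j)$ occur. The stray points with a given pair avoid $\delta_m$ by maximality, and avoid $\iota_m$ because $\iota_m\ominus\delta_m\notin\C$. By the Erd\H{o}s--Szekeres theorem, there are at most $C$ stray points in all, with $C$ depending only on $m$.

The sum of the coordinates of a point is $|\sigma|+1$, plus the number of points to its south-west, minus the number to its north-east. Consider this sum along $\Delta$. A point with no coordinate between those of $u$ and $v$ contributes equally everywhere. By \eqref{eq:near}, a stray point affects fewer than $m$ points of $\Delta$, and a point with just one such coordinate affects only the first or last $m$. So the sum takes one value $s$ on all but $m(C+2)$ points of $\Delta$.

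Finally, $\Delta$ has at least $R-C$ points in each of the two sets defined by $x$. Let $y$ be an integer with $|y-x|<R-C-m-1$. By \eqref{eq:near}, the point in position $y$ and the point of value $y$ both lie in the box. For all but boundedly many such $y$, we thus have $\sigma(y)=\sigma^{-1}(y)=s-y$. When $R$ is large, one of them differs from $s/2$, and gives a $2$-cycle.
\end{proof}

\end{document}
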